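# From virtual photon densities to photon GPDs and diphoton GDAs at all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pointlike coupling of the photon to quarks makes its generalized parton distributions (GPDs) and the diphoton generalized distribution amplitudes (GDAs) accessible to perturbation theory. They have so far been computed at zeroth order in $\alpha_s$ and evolved at leading logarithmic accuracy. We show that, for vanishing $\beta$ function, they are fixed to all orders by the ordinary parton densities of a virtual photon. The formula is explicit and holds for any skewness, any nonzero momentum transfer and both photon helicity configurations. In QCD it gives the two-loop terms and the input for the next-to-leading logarithmic evolution of the quark and gluon distributions at large momentum transfer.

## 1 Photon GPDs and diphoton GDAs at nonzero momentum transfer

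Conformal symmetry relates the matrix element of a twist-two operator between two real photons to its forward matrix element in a virtual photon. We derive this relation and use it to go beyond the Born and leading logarithmic approximations.

Witten's anomalous parton densities [1] were extended to GPDs in [2] and to GDAs in [3], as reviewed in [4]. These works give the coefficient of $\ln(Q^2/m^2)$ at $t=0$ and order $\alpha_s^0$. The leading logarithmic non-singlet evolution was studied in [3,5]. The dependence on $t$ is known at one loop [6,7,8]. Ref. [7] treats a gluon target, which differs from the photon only by a colour factor at that order. We know of no result for these distributions at order $\alpha\alpha_s$ or at next-to-leading logarithmic (NLL) accuracy.

Several tools are borrowed. The use of a second hard scale to remove the hadronic input is due to Uematsu and Walsh [9], and the conformal scheme is that of [10,11]. We write conformal structures as integrals over anti-de Sitter (AdS) space [12], purely as a device of calculation. Off-shell correlators of two currents and a spinning operator were studied in [13]. Gegenbauer polynomials with a twist-dependent index appear for scalar operators in [14], and holographic models of the skewness dependence in [15]. The new results are Eqs. (7)–(11) and their consequences in Section 3.

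### 1.1 The photon generalized parton distributions

We take massless quarks, work to first order in $\alpha$, and set $a=\alpha_s/2\pi$. For $\gamma(p,\epsilon)\to\gamma(p',\epsilon')$ and a light-like vector $n$, let
$$\Delta=p'-p,\qquad t=\Delta^2<0,\qquad k=\tfrac12\, n\cdot(p+p'),\qquad n\cdot\Delta=-2\xi k .$$
In the gauge $n\cdot\epsilon=n\cdot\epsilon'=0$, the vector and axial light-ray correlators decompose as
$$e_0H+e_2E,\qquad h\,(e_0\tilde H+e_2\tilde E),\qquad e_0=-\epsilon\cdot\epsilon'^*,\qquad e_2=\frac{\epsilon\cdot\epsilon'^*}{2}-\frac{(\Delta\cdot\epsilon)(\Delta\cdot\epsilon'^*)}{t}. \tag{1}$$
Here $h=\pm1$ is the incoming helicity. The structure $e_0$ conserves the photon helicity and $e_2$ flips it. Up to normalization, $H$ and $\tilde H$ are the functions $H_1$ and $H_3$ of [2,4].

We use monic Gegenbauer polynomials,
$$\mathcal C_M^{(\lambda)}(x,\xi)=\frac{M!\,\xi^M}{2^M(\lambda)_M}\,C_M^{(\lambda)}(x/\xi),\qquad \mathcal C_M^{(\lambda)}\equiv\mathcal C_M^{(\lambda)}(1,\xi),\qquad G_N^{(\sigma)}=(1-\xi^2)\,\mathcal C_{N-2}^{(5/2+\sigma)} . \tag{2}$$
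The conformal moment $H_N$ is the vector with components $\int_{-1}^1dx\,\mathcal C^{(3/2)}_{N-1}(x,\xi)H^q$ and $\frac12\int_{-1}^1dx\,\mathcal C^{(5/2)}_{N-2}(x,\xi)H^g$. In the forward limit these are the Mellin moments of $q+\bar q$ and $g$. The spin $N\ge2$ is even for $H,E$ and odd for $\tilde H,\tilde E$.

The twist-two photon operator $O^\gamma_N$ has matrix element $e_0G_N$, with $G_N\equiv G_N^{(0)}$. The evolution equations therefore read
$$\frac{dH}{d\ln\mu^2}=-\gamma H+\kappa\,G,\qquad \frac{dE}{d\ln\mu^2}=-\gamma E, \tag{3}$$
and likewise in the axial case. The matrices $\gamma=a\gamma_0+a^2\gamma_1+\dots$ and $\kappa=\kappa_0+a\kappa_1+\dots$ are triangular in $N$, with the powers $\xi^{N-M}$ included in their entries. Their diagonal blocks $\sigma=\gamma_{NN}$ and $\kappa_N=\kappa_{NN}$ are the forward ones.

At lowest order both matrices are diagonal in $N$. The gluon entry of $\kappa_0$ vanishes, and with $\eta=N_ce_q^2\alpha/\pi$,
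$$\kappa^q_{0N}=\eta\,\frac{N^2+N+2}{N(N+1)(N+2)},\qquad \tilde\kappa^q_{0N}=\eta\,\frac{N-1}{N(N+1)} . \tag{4}$$
In this notation the Born result of [2] is $H_N=\kappa_{0N}G_N\ln(Q^2/m^2)$.

Now set $\beta(a)=0$. This can be arranged order by order by tuning the number of electrically neutral flavours [16]. Let $B=1+aB_1+\dots$ be the triangular matrix that makes $B\gamma B^{-1}$ diagonal in $N$. In terms of the $\overline{\rm MS}$ operators $O$, the combination
$$\mathbb O_N=(BO)_N-\sigma^{-1}(B\kappa\,O^\gamma)_N \tag{5}$$
evolves homogeneously. The *conformal scheme* uses the operator $\mathbb O_N+\sigma^{-1}\kappa_NO_N^\gamma$. It differs from the $\overline{\rm MS}$ operator only by total derivatives, so the two schemes agree at $\xi=0$.

Let $A^T$, $A^L$ and $\tilde A$ be the $N$-th moments of the transverse, longitudinal and helicity parton densities of a photon of spacelike virtuality $P^2$, at $\mu^2=P^2$. Define
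$$\begin{aligned}
T&=A^T-\sigma^{-1}\kappa_N, & Z&=-\frac{\sigma T+(1-\sigma)A^L}{(N-1+2\sigma)(N-2+2\sigma)},\\
U&=T+2(N-1+\sigma)Z, & \tilde U&=\frac{\tilde A-\sigma^{-1}\tilde\kappa_N}{N-1+2\sigma}.
\end{aligned} \tag{6}$$
Our main result is that, **for $\beta=0$ and to all orders in $\alpha_s$**, the real photon GPDs in the conformal scheme are
$$H_N=\sigma^{-1}\kappa_N\,G_N+\tau^\sigma\rho\;G_N^{(\sigma)}\,U, \tag{7}$$
$$\tilde H_N=\sigma^{-1}\tilde\kappa_N\,G_N+(N-1)\,\tau^\sigma\rho\;G_N^{(\sigma)}\,\tilde U, \tag{8}$$
$$E_N=4\,\tau^\sigma\rho\left[(N+\sigma)\,\mathcal C_N^{(1/2+\sigma)}Z-\frac{\sigma\,\xi^2}{2N-1+2\sigma}\,\mathcal C_{N-2}^{(3/2+\sigma)}U\right], \tag{9}$$
$$\tilde E_N=-4\,\sigma\,\xi\,\tau^\sigma\rho\;\mathcal C_{N-1}^{(3/2+\sigma)}\,\tilde U, \tag{10}$$
where
$$\tau=\frac{-t}{\mu^2},\qquad \rho=\frac{\Gamma(N+\sigma)\,\Gamma(2-2\sigma)}{\Gamma(N+2\sigma)\,\Gamma(2-\sigma)\,\Gamma(1-\sigma)^2}. \tag{11}$$

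Functions of $\sigma$ are matrix functions in parton space, and $\sigma$ is the polarized anomalous dimension in the axial formulas. The only excluded operator is the total energy-momentum tensor, for which $N=2$ and $\sigma=0$.

### 1.2 The diphoton generalized distribution amplitudes

Let the two photons have invariant mass $W$ and momentum fractions $\zeta$ and $1-\zeta$. Crossing amounts to substituting $t\to W^2+i0$ and $\xi\to1/(2\zeta-1)$, and multiplying by $(2\zeta-1)^N$. Up to the normalization convention, Eq. (7) gives the Gegenbauer moments of the vector GDA,
$$\Phi_N=-4\zeta(1-\zeta)\left[\sigma^{-1}\kappa_N\,\mathcal C^{(5/2)}_{N-2}(2\zeta-1,1)+e^{-i\pi\sigma}\Big(\frac{W^2}{\mu^2}\Big)^{\sigma}\rho\;\mathcal C^{(5/2+\sigma)}_{N-2}(2\zeta-1,1)\,U\right]. \tag{12}$$
The other three GDAs follow in the same way. The interaction thus produces a phase and shifts the Gegenbauer index by the anomalous dimension.

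## 2 Deriving the all-order formula

We project on one eigenvalue, so that $\sigma$ is a small nonzero number. The operator $\mathbb O_N$ is then a conformal primary [10,11] of non-integer dimension
$$\omega=N+2+2\sigma .$$
Photon operators have integer dimension, so they cannot occur in its special conformal variation, which has dimension $\omega-1$. The part of $\langle\mathbb O_N(0)\rangle$ that is bilinear in an external electromagnetic field is therefore a gauge invariant, conformally covariant functional $\Omega$.

We use Euclidean notation, with complex null vectors and $q^2=\Delta^2=-t$.

### 2.1 The three conformal structures

An inversion sends the operator to infinity and turns $\Omega$ into a translation invariant kernel $\Pi^{\mu\nu}(p)$. This kernel is transverse, homogeneous in $p$, and of degree $N$ in $n$. Up to fixed powers of $p^2$, the possible tensors are
$$(n\cdot p)^N\delta_\perp^{\mu\nu},\qquad (n\cdot p)^{N-2}n_\perp^\mu n_\perp^\nu,\qquad (n\cdot p)^{N-1}\varepsilon^{\mu\nu\rho\lambda}n_\rho p_\lambda ,$$
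where $\perp$ means orthogonal to $p$.

The kernel fixes $\Omega$ except for terms in which a current sits on the operator. Sending the other current to infinity turns such a term into a distribution supported at a point and of non-integer degree, which must vanish. Terms with all three points coincident vanish for the same reason. There are thus at most two parity-even functionals and one parity-odd functional.

To construct them, we extend the photon field into the space with metric $(dz^2+dX^2)/z^2$ by solving Maxwell's equations:
$$A_\mu=\epsilon_\mu e^{ipX}\mathcal K(z),\qquad A_z=0,\qquad \mathcal K=PzK_1(Pz),\qquad P^2=p^2 .$$
Up to gauge transformations, this extension maps conformal transformations to isometries [12].

Let $\mathsf G$ and $\mathsf F$ be the field strengths of the incoming and outgoing photons. Their components in the orthonormal frame are $g=z^2\mathsf G$ and $f=z^2\mathsf F$. With $X_a=(X_\mu,z)$, put
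$$u=\frac{z}{z^2+X^2},\qquad V_a=n_a-\frac{2(n\cdot X)X_a}{z^2+X^2}.$$
In inverted coordinates $u=z'$ and $V=n$. Hence $V$ is null, and both $u$ and $V$ are invariant under special conformal transformations.

We write
$$(g_V)_b=V_ag_{ab},\qquad \langle f,g\rangle=\tfrac12f_{ab}g_{ab},\qquad [f,g]=\tfrac14\varepsilon^{abcde}V_af_{bc}g_{de},$$
with $\varepsilon^{z\mu\nu\rho\lambda}=\varepsilon^{\mu\nu\rho\lambda}$. The symbol $\nabla_V^M$ denotes $M$ covariant derivatives contracted with $V^{\otimes M}$. With the measure $d^4X\,dz/z^5$, the functionals
$$\Omega_1=\int u^\omega f_V\cdot\nabla_V^{N-2}g_V,\qquad \Omega_2=\int u^\omega\langle f,\nabla_V^Ng\rangle+\binom N2\Omega_1,\qquad \Omega_3=\int u^\omega\,[f,\nabla_V^{N-1}g] \tag{13}$$
are gauge invariant and conformally covariant. They converge for $\sigma<0$ and are defined elsewhere by analytic continuation. Eq. (17) below shows that they are independent. Consequently $\Omega=c_1\Omega_1+c_2\Omega_2$ for the vector operator and $\Omega=c_3\Omega_3$ for the axial one.

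We need two identities. First, for $n\cdot\Delta=0$,
$$\int d^4X\,e^{-i\Delta X}u^\omega V^{\otimes M}=\frac{\omega+N-1}{\omega+M-1}\,n^{\otimes M}z^2\varphi(z),\qquad \varphi=\frac{2(q/2)^\nu}{\Gamma(\nu)}K_\nu(qz),\qquad \nu=\omega-2. \tag{14}$$
A constant independent of $M$ and $q$ has been absorbed in the measure. To prove (14), expand $V^{\otimes M}$ and use
$$\frac{(-2n\cdot X)^l}{(z^2+X^2)^{\omega+l}}=\frac{1}{(\omega)_l}\,\partial_n^l\,(z^2+X^2)^{-\omega}.$$
Integration by parts leaves the Fourier transform of $u^\omega$, multiplied by $n^{\otimes M}\,{}_2F_1(-M,1;\omega;1)=n^{\otimes M}(\omega-1)/(\omega+M-1)$.

Second, direct differentiation gives
$$\left(\frac{V_z}{z}\right)^{l}u^\omega V^{\otimes M}=\frac{1}{(\omega+M)_l}\,\partial_n^l\big(u^\omega V^{\otimes M}\big). \tag{15}$$

Finally, the spin connection along $V$ is the generator $R$ that acts on a vector $w$ as $Rw=\hat z\,(V\cdot w)-Vw_z$. On two-forms it acts as $Rg=\hat z\wedge g_V-V\wedge g_z$.

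### 2.2 The virtual photon limit

At $\xi=0$, Eq. (14) replaces $V$ by $n$, so that $\nabla_n=ikz+R$ with $R^3=0$. The action of $R$ gives
$$\langle f,Rg\rangle=f_z\cdot g_n-f_n\cdot g_z,\qquad \langle f,R^2g\rangle=2f_{nz}g_{nz}-f_n\cdot g_n,\qquad [f,R^2g]=0,$$
and $R$ does not contribute to $\Omega_1$.

From now on we drop the common factor $(ik)^{N-2}k^2$. Each $\Omega_i$ is then $\int dz\,z^{N-1}\varphi$ times the following integrand:
$$\begin{aligned}
\Omega_1:&\quad \mathsf F_n\cdot\mathsf G_n/k^2,\\
\Omega_2:&\quad -z^2\langle\mathsf F,\mathsf G\rangle+iNz\,(\mathsf F_z\cdot\mathsf G_n-\mathsf F_n\cdot\mathsf G_z)/k+N(N-1)\,\mathsf F_{nz}\mathsf G_{nz}/k^2,\\
\Omega_3:&\quad iz\,[\mathsf F,\mathsf G]/k+(N-1)[\mathsf F,R\mathsf G]/k^2 .
\end{aligned} \tag{16}$$

For $\Delta\to0$ the weight becomes $z^{-1-2\sigma}$. Put $\mathcal Q=z^2(P^2\mathcal K^2+\mathcal K'^2)+Nz(\mathcal K^2)'$.

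- For a transverse photon the three integrands are $\mathcal K^2$, $-\mathcal Q$ and $h[(N-1)\mathcal K^2+z(\mathcal K^2)']$.
- For a longitudinal photon, $\epsilon\propto n-kp/P^2$ and $\epsilon^2=-1$ in Euclidean notation. The first two integrands are $\mathcal K'^2/P^2$ and $\mathcal Q+N(N-1)\mathcal K'^2/P^2$.

The standard integral of two Bessel functions gives
$$J(P)=\int_0^\infty dz\,z^{-1-2\sigma}\mathcal K^2=\frac12\Big(\frac P2\Big)^{2\sigma}\frac{\Gamma(-\sigma)\Gamma(1-\sigma)^2\Gamma(2-\sigma)}{\Gamma(2-2\sigma)} .$$
In units of $J$, the integrals of $z(\mathcal K^2)'$, $\mathcal K'^2/P^2$ and $z^2(P^2\mathcal K^2+\mathcal K'^2)$ are $2\sigma$, $-\sigma/(1-\sigma)$ and $-2\sigma(1-\sigma)$ respectively.

By Eq. (5), the forward matrix elements of $\mathbb O_N$ at $P=\mu$ are $T$, $A^L$ and $\tilde A-\sigma^{-1}\tilde\kappa_N$. Setting $U=c_1J(\mu)$, $Z=\sigma c_2J(\mu)$ and $\tilde U=c_3J(\mu)$, we find
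$$\begin{aligned}
T&=U-2(N-1+\sigma)Z,\\
A^L&=-\frac{\sigma U}{1-\sigma}+\Big[2(N-1+\sigma)-\frac{N(N-1)}{1-\sigma}\Big]Z,\\
\tilde A-\sigma^{-1}\tilde\kappa_N&=(N-1+2\sigma)\,\tilde U .
\end{aligned} \tag{17}$$
The first two equations combine into
$$\sigma T+(1-\sigma)A^L=-(N-1+2\sigma)(N-2+2\sigma)Z .$$
The system is therefore invertible, and its solution is Eq. (6).

### 2.3 The real photon limit

For $p^2,p'^2\to0$ one has $\mathcal K\to1$ and $\mathcal K'\to0$. At $q\ne0$ the weight decreases exponentially in $z$, so the limit exists and there is no collinear singularity. The integrals that we need are
$$I=\int dz\,z^{N-1}\varphi=\frac12\Big(\frac q2\Big)^{2\sigma}\frac{\Gamma(-\sigma)\Gamma(N+\sigma)}{\Gamma(N+2\sigma)}=\tau^\sigma\rho\,J(\mu),\qquad \int dz\,z^{N+1}\varphi=-\frac{4\sigma(N+\sigma)}{q^2}\,I. \tag{18}$$
This is the origin of $\rho$.

For general $\xi$, we generate the derivatives $\nabla_V^M$ by moving along the null geodesic
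$$z(s)=zy,\qquad X_\mu(s)=X_\mu+szyV_\mu,\qquad y=\frac1{1-sV_z}.$$
Parallel transport back to $s=0$ is $e^{\theta R}$, with $e^{\theta V_z}=y$. Since $g_z=0$ on shell,
$$Rg=\hat z\wedge g_V,\qquad R^2g=(V_z\hat z-V)\wedge g_V,\qquad R^3g=V_z^2Rg .$$
Exponentiating,
$$\hat g\equiv\sum_M\frac{s^M}{M!}\nabla_V^Mg=g+sy\,\hat z\wedge g_V-\tfrac12s^2y\,V\wedge g_V ,$$
where $g$ on the right-hand side is evaluated at the point $s$. With $\tilde f$ the four-dimensional dual of $f$, it follows that
$$f_V\cdot\hat g_V=y\,f_V\cdot g_V,\qquad \langle f,\hat g\rangle=\langle f,g\rangle-\tfrac12s^2y\,f_V\cdot g_V,\qquad [f,\hat g]=V_z\langle\tilde f,g\rangle-sy\,\tilde f_V\cdot g_V. \tag{19}$$
The term $\binom N2\Omega_1$ in (13) cancels exactly the second term of $\langle f,\hat g\rangle$. We orient space so that $\tilde g=hg$.

**The skewness dependence.** It is fixed by one Ward identity. Put $p_1=-p'$, $p_2=p$ and $k_i=n\cdot p_i$, and choose a null vector $m$ with $m\cdot p_1=m\cdot p_2=0$. The special conformal generator along $m$ is
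$$K_m=2(m\cdot X)(X\cdot\partial+z\partial_z)-(z^2+X^2)\,m\cdot\partial .$$
Its last term annihilates the plane waves. It therefore acts on $z^{d_i}e^{ip_iX}$ as
$$-2i\,(p_i\cdot\partial_{p_i}+d_i)\;m\cdot\partial_{p_i}.$$
It acts in the same way on the one-form $(m\cdot dX)\,e^{ip_iX}$, with $d_i=2$.

These derivatives are tangent to the set $p_i^2=m\cdot p_i=0$. On this set $m\cdot\partial_{p_i}q^2=0$ and $p_i\cdot\partial_{p_i}q^2=q^2$. An invariant amplitude of the form $(q^2)^b\psi(k_1,k_2)$ thus obeys
$$\sum_{i=1,2}\big(k_i\partial_{k_i}+j_i\big)\,\partial_{k_i}\psi=0,\qquad j_i=d_i+b. \tag{20}$$

For a homogeneous polynomial of degree $M$, Eq. (20) is a two-term recursion. Its solution is unique up to a factor:
$$\psi\propto\sum_{l=0}^M\frac{(-k_1)^l\,k_2^{M-l}}{l!\,(M-l)!\,\Gamma(l+j_1)\,\Gamma(M-l+j_2)} .$$
This is a Jacobi polynomial in $1/\xi$ with indices $j_1-1$ and $j_2-1$, multiplied by $(\xi k)^M$. For $j_1=j_2=j$ it is proportional to $k^M\mathcal C_M^{(j-1/2)}$.

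**Conserved helicity.** Here $\tilde f=-hf$ and $\langle f,g\rangle=0$. Eq. (19) gives $\Omega_2=0$ and $\Omega_3=h(N-1)\Omega_1$.

Up to gauge transformations, both polarization vectors may be taken equal to $m$. In light-cone gauge this means $e_0=(m\cdot n)^2q^2/(2k_1k_2)$. By Lorentz and scale invariance, the amplitude is $(m\cdot n)^2(q^2)^{1+\sigma}$ times a polynomial of degree $N-2$ in the $k_i$. Eq. (20) applies with $j=3+\sigma$, and (16) fixes the normalization at $\xi=0$:
$$\Omega_1=e_0\,G_N^{(\sigma)}\,I .$$
Together with (18), and after adding back $\sigma^{-1}\kappa_NG_N$, this proves (7) and (8).

**Helicity flip.** Here $\tilde f=hf$ and $f_V\cdot g_V=-\frac12V_z^2\langle f,g\rangle$. With the plane waves stripped off, $\langle\mathsf F,\mathsf G\rangle=q^2e_2$. In particular, (19) gives $[f,\hat g]=\frac12hV_z(1+y)\langle f,g\rangle$.

Eqs. (15) and (19) now reduce everything to the scalar functionals
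$$S_M^{d_1d_2}=\int u^\omega\,z^{d_1}e^{ip_1X}\,\nabla_V^M\big(z^{d_2}e^{ip_2X}\big).$$
With the common factor restored for the moment,
$$\Omega_2=q^2e_2\,S_N^{22},\qquad \Omega_1=-\frac{q^2e_2\,(in\cdot\Delta)^2}{2(\omega+N-2)_2}\,S_{N-2}^{33},\qquad \Omega_3=\frac{h\,q^2e_2\,(in\cdot\Delta)}{2(\omega+N-1)}\big(S_{N-1}^{32}+S_{N-1}^{23}\big).$$
At $\xi=0$ each of these $S$ equals
$$\frac{\omega+N-1}{\omega+M-1}\,(ik)^M\int dz\,z^{N+1}\varphi ,$$
so $b=\sigma-1$ in every case.

Eq. (20) gives $\mathcal C_N^{(1/2+\sigma)}$ for $S^{22}_N$ and $\mathcal C_{N-2}^{(3/2+\sigma)}$ for $S^{33}_{N-2}$. For $\Omega_3$ it gives the average of the monic Jacobi polynomials with indices $(1+\sigma,\sigma)$ and $(\sigma,1+\sigma)$. By the contiguous relations, this average is $\mathcal C_{N-1}^{(3/2+\sigma)}$. In units of $e_2I$, we obtain
$$\Omega_2=4\sigma(N+\sigma)\,\mathcal C_N^{(1/2+\sigma)},\qquad \Omega_1=-\frac{4\sigma\xi^2}{2N-1+2\sigma}\,\mathcal C_{N-2}^{(3/2+\sigma)},\qquad \Omega_3=-4h\sigma\xi\,\mathcal C_{N-1}^{(3/2+\sigma)} .$$
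This proves (9) and (10).

## 3 Accessing the two-loop terms and the running coupling

### 3.1 One and two loops

Write $\tau^\sigma\rho\,G_N^{(\sigma)}=G_N+\sigma Y_1+\sigma^2Y_2+\dots$. With the harmonic sums $S_1$ and $S_2$,
$$\ln\rho=-\sigma\,[S_1(N-1)+1]+\sigma^2\Big[\tfrac32\big(S_2(N-1)-1\big)-\tfrac{\pi^2}{6}\Big]+\dots$$
Define $w=w_0+aw_1+\dots$ by
$$w=A^T+2(N-1+\sigma)Z\quad\text{(vector)},\qquad w=\frac{(N-1)\tilde A+2\tilde\kappa_N}{N-1+2\sigma}\quad\text{(axial)}.$$
The poles in $\sigma$ cancel in (7) and (8). For $N\ge3$, both equations become
$$H_N=G_Nw_0-Y_1\kappa_{0N}+a\big[G_Nw_1+Y_1(\gamma_0w_0-\kappa_{1N})-Y_2\gamma_0\kappa_{0N}\big]+O(a^2). \tag{21}$$

The diagrams of order $\alpha\alpha_s$ contain a single quark loop and carry the colour factor $N_cC_F$. They do not depend on the neutral flavours used to set $\beta=0$. **Eq. (21), and Eqs. (9) and (10) through order $a$, therefore hold in QCD itself** for $N\ge3$, with the finite renormalization (5) taken at $\beta=0$.

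All the inputs are forward quantities. The two-loop off-shell matrix elements are given in [17] and are converted to photons by changing colour factors, as in [18]. The kernels $\kappa_{1N}$ are given in [19,20]. The flip distributions are converted to $\overline{\rm MS}$ by the factor $1-aB_1$, with $B_1$ taken from [11] at $\beta=0$.

At one loop, with $\bar x=1-x$, the forward $\overline{\rm MS}$ densities are $\eta$ times
$$A^T:\ -(x^2+\bar x^2)\ln(x\bar x)-1,\qquad A^L:\ 4x\bar x,\qquad \tilde A:\ -(2x-1)\ln(x\bar x)-1 .$$
They give $Z=\eta/[N(N+1)(N+2)]$. At $\xi=0$ and $\tau=1$, Eqs. (7) and (8) reduce to
$$\hat H_N=-2\eta\int_0^1\!dx\,x^{N-1}\big[(x^2+\bar x^2)\ln\bar x+x\bar x\big],\qquad \hat{\tilde H}_N=-2\eta\int_0^1\!dx\,x^{N-1}\big[(2x-1)\ln\bar x+\bar x\big]. \tag{22}$$
Eq. (9) reduces at $\xi=0$ to the moments of $4\eta\,x\bar x$. Both vector results agree with the direct calculation in Eq. (43) of [7].

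At nonzero skewness, Eq. (9) gives
$$E_2=\frac\eta3(1+\xi^2),\qquad E_4=\frac{2\eta}{15}\Big(1-\frac{\xi^2}{14}-\frac{\xi^4}{14}\Big).$$
These are the conformal moments of the anomaly kernel in Eqs. (31) and (33) of [7].

The two-loop axial flip distribution needs no two-loop matrix element. Expanding (10) gives
$$\tilde E_N=\frac{4\xi}{N-1}\Big[1+a\tilde\gamma_0\big(\ln\tau-2S_1(N+1)+\partial_\lambda\big)\Big]\mathcal C^{(\lambda)}_{N-1}\Big|_{\lambda=3/2}\,\big(\tilde\kappa_{0N}+a\tilde\kappa_{1N}\big)+O(a^2). \tag{23}$$
For the quark component, $\tilde\gamma_0^{qq}=C_F\big[2S_1(N)-\frac32-\frac1{N(N+1)}\big]$ and, from [20],
$$\frac{\tilde\kappa^q_{1N}}{\tilde\kappa^q_{0N}}=C_F\Big[S_1^2(N)-S_2(N)-\frac2NS_1(N)+\frac{5N^4+10N^3-N+2}{2N^2(N+1)^2}\Big].$$

This allows a two-loop test. Continued to $N=1$, both $\tilde\gamma_0^{qq}$ and the last bracket vanish. Eq. (23) then gives $\tilde E_1^q=2\xi\eta$ with no correction of order $\alpha_s$. This is the Adler–Bardeen theorem [21], which was not used in the derivation.

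### 3.2 The next-to-leading logarithmic distributions

We now let the coupling run and take $\Lambda_{\rm QCD}^2\ll-t\ll\mu^2$. Here we rely on standard collinear power counting.

A region in which partons are collinear to one photon involves a vacuum-to-photon matrix element of a colour singlet operator. Its twist is at least two, whereas the pointlike field strength has twist one, so the region is power suppressed. The lowest such matrix element is the chiral-odd photon distribution amplitude discussed in [4]. By chirality, it enters our distributions only in pairs or together with a quark mass.

The initial condition at $\mu^2=-t$ is therefore perturbative. Section 2 proves the absence of collinear logarithms at $\beta=0$, and hence through two loops in QCD. We do not give an all-order proof for a running coupling.

We first need the one-loop initial condition in the $\overline{\rm MS}$ scheme. Define $D$ by
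$$\partial_\lambda\,\mathcal C^{(\lambda)}_{N-1}(x,\xi)\big|_{\lambda=3/2}=\sum_{M<N}D_{NM}\,\mathcal C^{(3/2)}_{M-1}(x,\xi).$$
For even $N-M$, its entries are
$$D_{NM}=\xi^{N-M}\,\frac{(2M-1)!!\,(N-1)!}{(2N-1)!!\,(M-1)!}\;\frac{2(2M+1)}{(N-M)(N+M+1)} .$$

In $4-2\varepsilon$ dimensions, the free quark operator with weight $\mathcal C^{(3/2-\varepsilon)}_{N-1}$ is primary. The argument leading to (20) applies directly to its regularized one-loop matrix element, with $z=0$ and $b=1-\varepsilon$. That matrix element is therefore
$$\big[\kappa_{0N}/\varepsilon+\hat H_N+O(\varepsilon)\big]\,\tau^{-\varepsilon}\,G_N^{(-\varepsilon)} .$$
Returning to the weight of index $3/2$ and subtracting the pole, we find at $\tau=1$
$$H_N^{(0)}=\hat H_NG_N-\kappa_{0N}\,\partial_\sigma G_N^{(\sigma)}\big|_{\sigma=0}+\sum_{M<N}D_{NM}\,\kappa_{0M}G_M . \tag{24}$$
For $N=4$, the off-diagonal part is $\eta\,\xi^2G_2/30$. The same value follows from expanding Eq. (43) of [7] in $\xi^2$.

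The last term of (24) is the difference between the $\overline{\rm MS}$ and conformal schemes. According to (5), this difference is also $\gamma_0^{-1}(\kappa_1^{\rm ND}+B_1\kappa_0)G$, where ND denotes the part off-diagonal in $N$. Hence
$$\kappa_1^{\rm ND}=(\gamma_0D-B_1)\,\kappa_0 . \tag{25}$$
Here $B_1$ obeys $[\gamma_0,B_1]=\gamma_1^{\rm ND}$ at $\beta_0=0$. Since $\kappa_1$ does not depend on the number of neutral flavours, Eq. (25) holds in QCD. It could also be extracted from the colour structure of the parton kernels in [11], which supply $\gamma_1$.

Let $da/d\ln\mu^2=-\beta_0a^2-\beta_1a^3$, and define
$$r=\frac{a(\mu)}{a(\sqrt{-t})},\qquad \delta=\frac{\gamma_0}{\beta_0},\qquad L(x)=\frac{1-r^x}{x},$$
$$\bar\gamma_1=\gamma_1-\frac{\beta_1}{\beta_0}\gamma_0,\qquad \bar\kappa_1=\kappa_1-\frac{\beta_1}{\beta_0}\kappa_0 .$$
To NLL accuracy, Eq. (3) becomes
$$\frac{dH}{da}=\Big(\frac\delta a+\frac{\bar\gamma_1}{\beta_0}\Big)H-\Big(\frac{\kappa_0}{a^2}+\frac{\bar\kappa_1}{a}\Big)\frac{G}{\beta_0}.$$

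We integrate from $\mu^2=-t$ and treat $\bar\gamma_1$ to first order. Let $\delta_i$ and $\Pi_i$ be the eigenvalues and projectors of $\delta$, where $i$ labels both the spin and the eigenvector in parton space. The result is
$$\begin{aligned}
H={}&\frac{L(1+\delta)}{\beta_0\,a(\mu)}\,\kappa_0G+r^\delta H^{(0)}+\frac{L(\delta)}{\beta_0}\,\bar\kappa_1G\\
&-\frac1{\beta_0^2}\sum_{i,j}\frac{L(\delta_i)-r^{\delta_i}L(1+\delta_j-\delta_i)}{1+\delta_j}\;\Pi_i\,\bar\gamma_1\,\Pi_j\,\kappa_0G .
\end{aligned} \tag{26}$$
The same formula holds for $\tilde H$ with polarized kernels. At this accuracy the flip distributions are $r^\delta$ times their one-loop values. The GDAs follow by crossing.

Eq. (26) covers the singlet and non-singlet sectors and all spins, including $N=2$. Its only parameter is $\alpha_s$. The apparent poles at $\delta_i=0$ and $\delta_j=-1$ cancel. When $\alpha_s$ is switched off, the first term reduces to the Born result of [2,3,4], with $-t$ in place of the regulator $m^2$.

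At $\xi=0$ and $N\ge3$, Eq. (21) supplies the initial condition for the next logarithmic order as well. At $\xi\ne0$ that order also needs the off-diagonal three-loop terms of $\kappa$ proportional to $\beta_0$, which our argument does not determine. The two-loop term at $N=2$ is not given here either, because $N-2+2\sigma$ in (6) is then of order $\alpha_s$.
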